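\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\df}{\stackrel{\Delta}{=}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\maj}{\mathrm{maj}}

\title{Stochastic and distributionally robust inventory control\\ are intractable when demand is lost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lost-sales inventory model with a positive lead time has long been considered intractable, because its dynamic program has exponentially many states in the lead time. A large state space does not by itself rule out an efficient algorithm, and the model is convex and highly structured. We prove that the difficulty is inherent. For i.i.d.\ demand and any fixed linear costs, it is PSPACE-hard to compute the optimal long-run average cost. For any fixed discount factor, it is PSPACE-hard to compute an optimal order. Both results hold when demand is bounded by a polynomial in the input length, in which case the backlogged model is solvable in polynomial time.

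We also consider the distributionally robust model in which only the mean and support of demand are known. With backlogging this model has a closed-form solution, and Xin and Goldberg asked whether such models remain tractable with lost sales and lead times. With these two features and a convex holding cost, we show that computing a minimax optimal order is EXPTIME-hard. Hence no polynomial-time algorithm exists, and this conclusion needs no unproven complexity assumption. The proofs use the pipeline of outstanding orders as the memory of a computation.
\end{abstract}

\section{Introduction and literature review}
\subsection{Introduction}
Whether a single-item inventory model is easy to solve appears to depend on what happens to unmet demand. If it is backlogged, a base-stock policy is optimal for every lead time. If it is lost, Karlin and Scarf \cite{KS} showed in 1958 that this structure fails. The optimal order then depends on the whole vector of outstanding orders, and the known exact methods take time exponential in the lead time (cf.\ \cite{Morton,Z1,Z2}). This curse of dimensionality motivates a large literature on heuristics and asymptotic analysis (cf.\ \cite{BV}).

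The same issue arises in distributionally robust inventory control, where one minimizes the worst expected cost over a family of demand distributions. Suppose only the mean and support of demand are known. With backlogging and no lead time, the minimax policy was found in closed form by Shapiro \cite{Shapiro} for independent demand, and by Xin and Goldberg \cite{XG} for martingale demand. In both cases the worst-case demand in a period is either zero or large enough to clear the inventory. The conclusion of \cite{XG} proposes adding features such as lost sales and lead times, and asks for a theory of when the resulting dynamic programs remain tractable.

There are reasons to hope for an efficient algorithm. The lost-sales problem is convex in the orders, and its value function is $L^\natural$-convex \cite{Z1}. A constant-order policy becomes optimal exponentially fast as the lead time grows \cite{GKLSS,XG16}. In the robust model, the adversary only needs a two-point distribution. This raises the following question.

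\begin{question}\label{q1}
Can the lost-sales problem with i.i.d.\ demand, or its distributionally robust counterpart, be solved in time polynomial in the lead time?
\end{question}

\subsection{Additional literature review}
The closest earlier results are those of Halman et al.\ \cite{H09}, who show that single-item stochastic inventory control is \#P-hard, and of Halman, Orlin and Simchi-Levi \cite{H12}, who treat nonlinear costs given by oracles. These results are sometimes cited to explain the difficulty of lost sales (cf.\ \cite{GKLSS}). However, they apply already at zero lead time, and rely on exponentially large numbers together with non-stationary or oracle data. At zero lead time, the hardness disappears when demand is polynomially bounded. They therefore say nothing about the dependence on the lead time. We know of no earlier hardness result for stationary lost-sales models with polynomially bounded demand.

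On the positive side, there is a 2-approximation \cite{LJN}, an additive approximation scheme for each fixed lead time \cite{CDJ}, and a growing set of guarantees for simple policies (cf.\ \cite{Hu,TX}). Recent extensions of \cite{XG} retain an order-up-to structure \cite{LLRX}. Outside inventory theory, Papadimitriou and Tsitsiklis \cite{PT} proved EXPTIME-completeness for the control of queueing networks. There the input is an arbitrary network, whereas we have one item, one location and one demand distribution.

Our proofs borrow several ideas. Goldschlager, Shaw and Staples \cite{GSS} simulate monotone circuits by flows and cuts with geometrically scaled weights, and Goldschlager \cite{G77} removes negations by storing each bit together with its complement. Replacing an opponent by coin flips goes back to Papadimitriou \cite{P85}. Our scoring of one guess against the next resembles the rational proofs of Azar and Micali \cite{AM}. Orlin \cite{Orlin} showed that periodic optimization problems can simulate space-bounded machines. We also use alternation \cite{CKS}, and sets of integers with distinct sums in the spirit of Bose and Chowla \cite{BC}.

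\subsection{Our contributions}
We answer Question \ref{q1} in the negative, in three settings. For the classical model with linear costs, we show that computing the optimal average cost is PSPACE-hard. We show the same for computing an optimal order under discounting. For the robust model with a convex holding cost, we prove EXPTIME-hardness, which gives an unconditional lower bound.

The proofs start from demand which is either zero or clears the inventory. On-hand inventory is then the sum of the last $k$ deliveries, where $k$ is geometric. If all orders are near a common level, different values of $k$ put the inventory in different intervals. One convex cost function can thus impose a separate interaction on cumulative orders at every lag $k$. These interactions do not change over time, and the main work is to make them carry out an arbitrary computation nonetheless.

\subsection{Outline of paper}
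Section \ref{sec-main} defines the models and states the results. Section \ref{sec-clear} reduces the analysis to an idealized clearing model. Section \ref{sec-avg} treats average cost, and Section \ref{sec-disc} treats the discounted and robust problems. Section \ref{sec-conc} concludes. Proofs of auxiliary lemmas appear in the technical appendix, Section \ref{sec-app}.

\section{Main results}\label{sec-main}
\subsection{Lost-sales model}
Let $L\ge1$ be the lead time, and let $n\df L+1$. We write $q_t\ge0$ for the quantity \emph{delivered} at the start of period $t$, and $D_t$ for the demand in that period. With $I_0=0$, the available inventory, leftover inventory and cost are
$$y_t=I_{t-1}+q_t,\qquad I_t=(y_t-D_t)^+,\qquad C_t=H(I_t)+p(D_t-y_t)^+.$$
Here $p>0$, and $H$ is convex and increasing with $H(0)=0$. The initial pipeline $(q_1,\dots,q_L)$ is given. A policy specifies each $q_t$, $t\ge n$, as a measurable function of $D_1,\dots,D_{t-n}$ and an independent random seed. In particular, $q_n$ is the order placed in period 1.

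In a \emph{classical instance}, $H(I)=hI$ and demand is i.i.d.\ on $\{0,\dots,U\}$. The input consists of $L$, written in unary, and the list of all $U+1$ probabilities, which are rational. Starting from an empty pipeline, the optimal average cost is
$$\OPT\df\inf\ \limsup_{T\to\infty}\frac1T\sum_{t=1}^T\E[C_t].$$
For a discount factor $\beta\in(0,1)$ and a given pipeline, let $V(q)$ be the infimum of $\sum_{t\ge1}\beta^t\E[C_t]$ over policies with $q_n=q$. The function $V$ is continuous and tends to infinity. We call its minimizers the \emph{optimal orders}.

\subsection{Distributionally robust model}
A \emph{robust instance} specifies $L$ in unary, an integer $U$ in binary, a mean $\mu=\lambda U$ with $\lambda\in(0,1)$, and a piecewise linear $H$ given by its breakpoints and slopes. Following \cite{Shapiro,XG}, let $\mathbf{IND}$ be the set of product measures whose marginals are supported on $[0,U]$ and have mean $\mu$. Let $\mathbf{DYN}\supseteq\mathbf{IND}$ be its time-consistent counterpart, which requires only $D_t\in[0,U]$ and $\E[D_t\mid D_1,\dots,D_{t-1}]=\mu$. For either family $\mathcal M$, define
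$$V_{\mathcal M}(q)\df\inf_{\text{policies with }q_n=q}\ \sup_{Q\in\mathcal M}\ \sum_{t\ge1}\beta^t\,\E_Q[C_t].$$
Its minimizers are the \emph{minimax optimal orders}. As in the backlogged case \cite{Shapiro}, convexity identifies the worst case. We defer the proof to the appendix.

\begin{lemma}\label{lem-robust}
Both $V_{\mathbf{IND}}$ and $V_{\mathbf{DYN}}$ equal the function $V$ for i.i.d.\ demand with $\pr(D_t=U)=\lambda$ and $\pr(D_t=0)=1-\lambda$.
\end{lemma}

\subsection{Main results}
The parameters $h,p>0$ and $\beta,\lambda\in(0,1)$ below are arbitrary fixed rationals. They are not part of the input.

\begin{theorem}\label{thm-avg}
Given a classical instance and an integer $m$ in unary, computing $\OPT$ to within $2^{-m}$ is PSPACE-hard under polynomial-time Turing reductions.
\end{theorem}

\begin{theorem}\label{thm-disc}
Given a classical instance and a pipeline in $\{7,8,9\}^L$, it is PSPACE-hard to decide whether some optimal order exceeds $8.5$.
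\end{theorem}

\begin{theorem}\label{thm-rob}
Given a robust instance and a pipeline in $\{7,8,9\}^L$, it is EXPTIME-hard to decide whether some minimax optimal order exceeds $8.5$. This holds for $\mathbf{IND}$ and for $\mathbf{DYN}$, and also when demand is known to be i.i.d.\ on $\{0,U\}$.
\end{theorem}

\begin{corollary}\label{cor}
There exists $\alpha>0$ such that no deterministic algorithm solves the problem of Theorem \ref{thm-rob} in time $O(2^{N^\alpha})$, where $N$ is the input length.
\end{corollary}

All of these results also hold when orders must be integers. Indeed, our lower bounds on cost apply to every policy, and our upper bounds use integer orders.

Theorems \ref{thm-avg} and \ref{thm-disc} isolate the combination of lost sales and a long lead time. With backlogging, the optimal base-stock level of a classical instance is a quantile of an $(L+1)$-fold convolution, and is computable in polynomial time. With lost sales, integer orders and fixed $L$, the state-space bounds of \cite{Z2} give a Markov decision process of polynomial size. Similarly, the robust problem reduces to minimizing an explicit convex function of one variable if demand is backlogged or the lead time is zero.

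The results concern exact or high-precision optimization. In our instances, the policies that must be distinguished have exponentially close costs (doubly exponentially close in Theorem \ref{thm-rob}). We do not exclude a fully polynomial-time approximation scheme.

\section{Reduction to a clearing model}\label{sec-clear}
Let $\rho\df1-\lambda$, where for classical instances we set $\lambda\df h/(h+p)$. Let $\F_t$ be generated by a random seed and the first $t$ terms of an i.i.d.\ sequence independent of the seed. The $t$-th term includes a Bernoulli variable $\xi_t$ with mean $\lambda$. In the \emph{clearing model}, $q_t\ge0$ is $\F_{t-n}$-measurable,
$$\hat y_1=q_1,\qquad \hat y_{t+1}=(1-\xi_t)\hat y_t+q_{t+1},$$
and the cost in period $t$ is $f(\hat y_t)$. We set $\xi_0\df1$.

We call $f$ \emph{admissible} if it is convex and piecewise linear on $[0,\infty)$, with rational coefficients and finitely many breakpoints, all integers. Its \emph{size} is its largest breakpoint plus the bit length of its coefficients. We call a policy \emph{simple} if it depends only on $\xi$, and $q_t\in\{0,\dots,12\}$ for all $t\ge1$.

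The next lemma shows that both inventory models can imitate any admissible $f$. Once $D_t$ is coupled with $\xi_t$, every inventory policy is a clearing policy. Conversely, a simple policy can be run in the inventory model by sampling $\xi_t$ given $D_t$.

\begin{lemma}\label{lem-compare}
Let $f$ be admissible and $\tau\in(0,1/4)$. One can construct
\begin{enumerate}
\item[(i)] the demand distribution of a classical instance, in time polynomial in the size of $f$ and $\log(1/\tau)$;
\item[(ii)] $U$ and $H$ for an instance with $D_t=U\xi_t$, in time polynomial in the size of $f$ and $\log\log(1/\tau)$.
\end{enumerate}
In each case one also obtains rationals $G_0$ and $\epsilon>0$, and an i.i.d.\ coupling $(D_t,\xi_t)$, with the following property. For weights $\omega_1\ge\omega_2\ge\dots\ge0$ summing to one, let
$$\mathrm{Err}\df\sum_t\omega_t\Big(\frac{\E[C_t]-G_0}{\epsilon}-\E[f(\hat y_t)]\Big).$$
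Then $\mathrm{Err}\ge-\tau$ for every policy with $\sum_t\omega_t\E[C_t]<\infty$, and $\mathrm{Err}\le\tau$ for every simple policy.
\end{lemma}

We next describe what $f$ can express. Let
$$x_t\df q_1+\dots+q_t,\qquad v_{t,k}\df x_t-x_{t-k}-8k.$$
An \emph{affine term} is a finite linear combination of $1$, $\E[q_{t-j}]$ and $\E[\hat y_{t-j}]$, $j\ge0$, whose coefficients are computable in polynomial time and depend on neither $t$ nor the policy. Given an integer $R\ge1$, let
$$\eta_t\df\prod_{j=0}^{R-1}(1-\xi_{t-n-j})\quad\text{for }t\ge n+R,$$
and let $\eta_t\df0$ for smaller $t$.

\begin{lemma}\label{lem-hinge}
For every integer $d\in[-4,4]$, the following hold after adding an affine term to each right-hand side:
\begin{align}
\E\big[(8k+d-\hat y_t)^+\big]&\ge\lambda\rho^{k-1}\,\E\big[(d-v_{t,k})^+\big],&&1\le k<n\le t;\label{h1}\\
\E\big[(8n+d-\hat y_t)^+\big]&\ge\rho^{L}\,\E\big[\xi_{t-n}(d-v_{t,n})^+\big],&&t\ge n;\label{h2}\\
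\E\big[(\hat y_t-8(n+R)+4)^+\big]&\ge\rho^{L}\,\E[\eta_t v_{t,k}],&&R\le k\le n,\ t\ge n+R.\label{h3}
\end{align}
Equality holds if $|v_{t,j}|\le4$ almost surely for all $j\le t$.
\end{lemma}

Thus \eqref{h1} provides an interaction at each lag below $n$, \eqref{h2} lets an order read one random bit, and \eqref{h3} lets it react to a rare event. Both lemmas are proved in the appendix.

\section{Proof of Theorem \ref{thm-avg}}\label{sec-avg}
We reduce from a finite problem which we call a \emph{cut game}. A player chooses $z_1,\dots,z_N\in[0,1]$ in order. Some indices, forming a set $\mathcal R$, are \emph{readers}. Just before choosing $z_a$ with $a\in\mathcal R$, the player sees a new independent Bernoulli variable $\chi_a$ with mean $\lambda$. The cost is
$$\Psi(z,\chi)\df\sum_{a<b}w_{ab}|z_a-z_b|+\sum_a c_az_a+r\sum_{a\in\mathcal R}\chi_az_a,$$
where $w_{ab}\ge0$, $r\ge0$ and $c_a$ are rational. Let $\val$ be the least expected cost.

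Extra information does not help the player, provided the bits not yet seen remain independent of it. Indeed, replacing $z$ by $\E[z\mid\chi]$ gives a valid strategy, and $\Psi$ is convex in $z$. We prove the following in the appendix.

\begin{lemma}\label{lem-game}
Computing $\val$ to within $1/10$ is PSPACE-hard, even for cut games which have a $\{0,1\}$-valued optimal strategy.
\end{lemma}

Fix such a game. We build a clearing model in which a near-optimal policy normally orders 8 units, and plays one copy of the game after each \emph{trigger}, meaning a time with $\eta_t=1$. Changing the initial pipeline changes $\E[f(\hat y_t)]$ by $O(\rho^t)$. In the clearing model we may therefore take $q_1=\dots=q_L=8$. Let $\zeta_t\df8t-x_t$, so that $\zeta_t-\zeta_{t-k}=-v_{t,k}$.

\subsection{The construction}
For $0\le a\le N$ let $k_a\df a+Na^2$, and call these integers \emph{marked}. The differences $k_b-k_a$, $a<b$, are distinct: the residue modulo $N$ determines $b-a$, and the difference then determines $b+a$. Let $\ell_a$ be 1 for readers and 0 otherwise, and define
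$$S\df2k_N,\qquad \bar w\df\sum_{a<b}w_{ab},\qquad \Pi\df4\bar w+2\max_a|c_a|+r,\qquad M\df(S+2)^2\,\Pi.$$
We take $n=R(S+2)$, where $R$ is chosen last. For $1\le a<b\le N$, with $d=\ell_b-\ell_a$, let
$$\phi_{k_b-k_a}(v)\df\begin{cases}2w_{ab}(v-d)^+&\text{if }d\ge0,\\ 2w_{ab}(d-v)^+&\text{if }d<0.\end{cases}$$
For $1\le a\le N$, with constants $\theta_a\ge0$ to be fixed in Lemma \ref{lem-window}, let
$$\phi_{k_a}(v)\df\theta_a(\ell_a-3-v)^++\Pi(\ell_a-4-v)^+.$$
Finally, let $\phi_{S+1}(v)\df\Pi v^++2M(v-4)^+$, and let all other $\phi_k$ vanish. Each $\phi_k$ is convex and non-negative, vanishes at 0, and has integer breakpoints in $[-4,4]$. The cost we will imitate is
$$\Phi_t\df\sum_{k=1}^{S+1}\phi_k(\zeta_t-\zeta_{t-Rk})+r\,\xi_{t-n}(\zeta_t-\zeta_{t-n}-1)^+-M\eta_t\big(\zeta_t-\zeta_{t-R(S+1)}\big).$$
Since $2(v-4)^+-v=|v-4|-4$, we have
\begin{equation}\label{floor}
\Phi_t\ge-4M\eta_t.
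\end{equation}

Fix $t$. Write $\zeta^{[s]}\df\zeta_{t+Rs}$ and $\chi_a\df\xi_{t+Rk_a-n}$, and let
$$z_a\df\zeta^{[k_a]}-\zeta^{[0]}+4-\ell_a,\qquad 1\le a\le N.$$
Let $\bar z_a$ be the projection of $z_a$ onto $[0,1]$. Let $E_t$ be the event that $\eta_t=1$ and $\eta_{t+Rs}=0$ for $1\le s\le S$. We call $(\zeta^{[s]})_{-S-2\le s\le S}$ \emph{standard} if $\zeta^{[0]}=4$, every $z_a$ lies in $[0,1]$, and $\zeta^{[s]}=0$ for unmarked $s$.

\begin{lemma}\label{lem-window}
The $\theta_a$ can be chosen so that, on $E_t$,
\begin{equation}\label{window}
\sum_{s=0}^S\Phi_{t+Rs}\ \ge\ \Psi(\bar z,\chi)+\nu(\chi)+\sum_{s=-S-2}^{-1}\nu_s(\chi)\,\zeta^{[s]},
\end{equation}
with equality for standard configurations. Here $\nu$ and the $\nu_s$ are affine functions of $\chi$, and $\sum_s\nu_s=0$. These functions and the $\theta_a$ are computable in polynomial time and do not depend on $R$.
\end{lemma}

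\begin{proof}
Each summand on the left involves a pair of indices $(s-k,s)$ with $0\le s\le S$, through $v=\zeta^{[s]}-\zeta^{[s-k]}$. We bound each summand below by an expression that is exact for standard configurations.

\emph{Step 1: lags $k_b-k_a$ with $1\le a<b$.} The only pair with two marked indices is $(k_a,k_b)$. It contributes exactly $w_{ab}|z_a-z_b|\pm w_{ab}(z_b-z_a)$, with a known sign. We bound pairs with no marked index by 0. If exactly one index is marked, then over standard configurations $v$ either equals $\pm4$ or ranges over a unit interval with integer endpoints. The function $\phi_k$ is affine there, and we replace it by that affine function, which lies below it by convexity.

In a standard configuration marked values are at least as large as unmarked ones, and $\phi_k$ is minimized at 0. Hence each replacement gives the unmarked variable a non-positive coefficient. At each lag an index lies in at most two pairs. So for unmarked $s\in[1,S]$, the total coefficient of $\zeta^{[s]}$ is $-\pi_s$ for some $\pi_s\in[0,4\bar w]$.

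\emph{Step 2: lags $k_a$.} The pair $(0,k_a)$ contributes $\theta_a(1-z_a)^++\Pi(-z_a)^+$. We bound the other pairs by 0. This is exact in a standard configuration, where they have $v\ge-2$.

\emph{Step 3: the terms involving $r$.} If $s=k_a$ for a reader $a$, we use the bound $r\chi_a(v-1)$. Otherwise we use 0. The latter is exact in a standard configuration, because $v\le1$ if $s\neq0$, and $\xi_{t-n}=0$ on $E_t$.

\emph{Step 4: lag $S+1$.} Here $s-k<0$ always. For unmarked $s$ we use the bound $\pi_sv$, which cancels $\zeta^{[s]}$. For $s=k_a$ with $a\ge1$ we use $\Pi v$. For $s=0$ we include the term involving $\eta_t$, and use $\Pi v+M|v-4|-4M$.

Now substitute $\zeta^{[k_a]}=z_a+\zeta^{[0]}-4+\ell_a$. Steps 1 and 4 give $z_a$ a linear coefficient $F_a\ge\Pi-4\bar w$. Set $\theta_a\df F_a-c_a$, so that $\theta_a\ge|c_a|+r$. The sum of all the bounds is
$$\Psi(z,\chi)+\sum_a\big(\theta_a(z_a-1)^++\Pi(-z_a)^+\big)+M\big|\zeta^{[0]}-\zeta^{[-S-1]}-4\big|+A,$$
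where $A$ is affine in $(\zeta^{[s]})_{s\le0}$, with coefficients affine in $\chi$. The first two terms together are at least $\Psi(\bar z,\chi)$, since $\theta_a,\Pi\ge|c_a|+r$ and projection does not increase $|z_a-z_b|$.

The coefficient of $\zeta^{[0]}$ in $A$ is a sum of at most $(S+2)^2$ slopes, each at most $\Pi$ in absolute value. Thus the last two terms together are at least the value of $A$ at $\zeta^{[0]}=\zeta^{[-S-1]}+4$. This gives \eqref{window}. Every bound is unchanged when a constant is added to all $\zeta^{[s]}$, so $\sum_s\nu_s=0$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{thm-avg}]
Let $\delta\df\rho^R$, which we assume is at most $1/2$. Let $W\df\val+\E[\nu(\chi)]$, where the $\chi_a$ have mean $\lambda$. Throughout, $K$ denotes a sufficiently large bound which is computable in polynomial time from the game and does not depend on $R$. Call an affine term \emph{centered} if it is a combination of the quantities $\E[q_{t-j}]-8$ and $\E[\hat y_{t-j}]-8/\lambda$.

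\emph{Expected cost of a window.} The variables $\eta_t,\eta_{t+R},\dots,\eta_{t+RS}$ depend on disjoint blocks of $R$ periods, all later than $t-n-R$. Thus $\pr(E_t)=\delta(1-\delta)^S$. Given $E_t$, these blocks remain independent of each other and of $\F_{t-n-R}$, and each $\chi_a$ has mean $\lambda/(1-\delta)$. So, given $E_t$, the vector $\bar z$ is a strategy with extra information for the game whose bits have this mean. The law of those bits is within $2N\delta$ of the original law in total variation.

The last sum in \eqref{window} is a combination of the $q_u-8$ with $t-n<u\le t-R$. These orders are $\F_{t-n-R}$-measurable, and hence independent of $E_t$ and $\chi$. Therefore
\begin{equation}\label{expwindow}
\E\Big[\mathbf 1_{E_t}\sum_{s=0}^S\Phi_{t+Rs}\Big]\ge\delta W-K\delta^2+(\text{a centered term}).
\end{equation}

\emph{Choice of $f$.} Up to an affine function, each $\phi_k$ is a non-negative combination of functions $(v+d)^+$ with $|d|\le4$. Lemma \ref{lem-hinge} thus gives an admissible $f_0$ such that, for every rational $c$, the function $f(y)\df f_0(y)+cy$ satisfies
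\begin{equation}\label{fphi}
\E[f(\hat y_t)]\ge\alpha_c+\E[\Phi_t]+(\text{a centered term}),\qquad t\ge n+R.
\end{equation}
Here $\alpha_c$ is a computable constant, and equality holds if $\zeta$ always lies in $[0,4]$.

We have $\E[\hat y_{t+1}]=\rho\E[\hat y_t]+\E[q_{t+1}]$, and in particular $\E[\hat y_T]\ge\rho^j\E[\hat y_{T-j}]\ge\rho^j\E[q_{T-j}]$. So the sum over $t\le T$ of a centered term is a fixed multiple of $\E[\zeta_T]$, plus $O(1+\E[\hat y_T])$. For the term $\E[\hat y_t]-8/\lambda$, the multiple is $-1/\lambda$. We can therefore choose $c$ so that the multiples arising from \eqref{expwindow} and \eqref{fphi} cancel.

\emph{Lower bound.} The windows $\{t,t+R,\dots,t+RS\}$ for which $E_t$ occurs are disjoint. Apply \eqref{expwindow} to those which end by time $T$, and \eqref{floor} at all remaining times. Since $\pr(\eta_t=1)-\pr(E_t)\le S\delta^2$,
\begin{equation}\label{lower}
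\sum_{t\le T}\E[f(\hat y_t)]\ge T(\alpha_c+\delta W-K\delta^2)-O(1+\E[\hat y_T]).
\end{equation}
In a classical instance $\E[C_t]\ge h(\E[q_t]-U)$. So a policy with finite average cost has $\sum_{t\le T}\E[\hat y_t]\le\lambda^{-1}\sum_{t\le T}\E[q_t]=O(T)$. For such a policy, the last term of \eqref{lower} is bounded along a subsequence.

\emph{Upper bound.} At time $t$, find the least $s\in[0,S]$ with $\eta_{t-Rs}=1$. If $s=0$, set $\zeta_t=4$. If $s=k_a$ with $a\ge1$, set $\zeta_t=\ell_a+z_a^*$, where $z^*$ is the optimal binary strategy applied to the bits following that trigger. In all other cases set $\zeta_t=0$. This policy is simple and has $\zeta_t\in[0,4]$, so centered terms average to zero.

Moreover, $\Phi_t=0$ unless $\eta_{t-Rs}=1$ for some $s\in[0,S]$. If $t$ is the only trigger among the times $t+Rs$ with $|s|\le2S+2$, its configuration is standard, and \eqref{window} is an equality. All other triggers occur at rate at most $(4S+4)\delta^2$, and $|\Phi_t|$ is bounded independently of $R$. The average clearing cost is thus at most $\alpha_c+\delta W+K\delta^2$.

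\emph{Conclusion.} Take the least $R$ with $K\delta\le1/30$. Then $R$, $n$ and the size of $f$ are polynomial. Apply Lemma \ref{lem-compare}(i) with $\tau=\delta/30$ and uniform weights on $\{1,\dots,T\}$. The resulting classical instance satisfies
$$\Big|\frac{\OPT-G_0}{\epsilon}-\alpha_c-\delta W\Big|\le\frac{\delta}{15}.$$
Knowing $\OPT$ to within $\epsilon\delta/30$ therefore determines $W$, and hence $\val$, to within $1/10$. Lemma \ref{lem-game} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{thm-disc}--\ref{thm-rob} and Corollary \ref{cor}}\label{sec-disc}
To reach EXPTIME we need a computation that runs for exponentially many periods. The pipeline will hold a node of an exponentially large graph, and random bits will move it to a child. The marginal cost of one designated order in each cycle will carry the answer back to period 1.

\subsection{A hard recursion}
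Let $\clip$ denote projection onto $[-1,1]$. A \emph{signal graph} is a rooted acyclic graph whose nodes are bit strings. Each node $s$ has a label $b(s)\in\{-2,\dots,2\}$. Nodes labeled $\pm2$ are leaves, and every other node has two children $s_0,s_1$. The graph is given by a Boolean circuit computing labels and children. For $\kappa\in(0,1/2]$, define $\Gamma(s)\df b(s)/2$ at leaves, and otherwise
\begin{equation}\label{rec}
\Gamma(s)\df\clip\big(b(s)+\kappa(\Gamma(s_0)+\Gamma(s_1))\big).
\end{equation}

\begin{lemma}\label{lem-signal}
Fix a language in EXPTIME. From an input word, one can compute in polynomial time an integer $J$ (in binary) and a signal graph with the following property. The root $s^*$ has label 1, and for every $\kappa$, the sum $\Gamma(s^*_0)+\Gamma(s^*_1)$ equals $\kappa^{2J}$ if the word is in the language and $-\kappa^{2J}$ otherwise. If the language is in PSPACE, then $J$ is polynomially bounded.
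\end{lemma}

The proof is in the appendix. We walk on this graph using a machine whose binary \emph{registers} are updated at each step $i\ge1$ from their old values and one new bit $\chi_i$. The registers hold a node, the parity of $i$, the latest bit, and four \emph{control bits}. Let $b_i$ be the sum of the control bits after step $i$, minus 2. Initially the node is $s^*$ and $b_0=1$. As long as no leaf has been reached and all earlier pairs $(\chi_{2j-1},\chi_{2j})$ are unequal, we require the following.
\begin{itemize}
\item At odd $i$, the node is unchanged and $b_i=0$.
\item At even $i$ with $\chi_{i-1}\ne\chi_i$, the node $s$ is replaced by $s_{\chi_{i-1}}$, and $b_i$ is the label of the new node.
\item At even $i$ with $\chi_{i-1}=\chi_i$, we have $b_i=2$ if both bits are 1, and $b_i=-2$ if both are 0.
\end{itemize}

The update can be computed by a polynomial-size circuit of AND and OR gates. Store each bit of the node and of the parity together with its complement, so that De Morgan's laws remove all negations. An unequal pair $(\chi_{i-1},\chi_i)$ is already a bit together with its complement. To obtain the third rule, replace each control bit at even steps by the majority of itself, $\chi_{i-1}$ and $\chi_i$. The two parity registers swap values at every step. They select which rule applies, and their AND and OR supply the constants.

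\subsection{Embedding the machine in the pipeline}
We create $N$ \emph{slots}, numbered in the following order: a \emph{probe}, a \emph{relay}, four \emph{anchors}, a \emph{reader}, the gates in topological order, and the registers. The reader supplies the new bit. An AND gate has two distinct inputs, an OR gate has one or two, and each register has one gate as its input.

Each slot $a$ has a coefficient $c_a$ and weighted incoming arcs, as follows. The numbers $k',k''$ and $c_0$ are defined below.
\begin{center}
\begin{tabular}{lll}
slot $a$&incoming arcs other than supports&$c_a$\\\hline
anchor&none&$-1$\\
reader&a \emph{random arc} of weight 2 from the fourth anchor&$1$\\
OR gate, register&weight 2 from each input&$1$\\
AND gate&weight 2 from each input&$3$\\
probe&weight 2 from the relay, 1 from each control register&$3+\beta^{k'}-c_0$\\
relay&weight 2 from the probe&$1+\beta^{k''}$
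\end{tabular}
\end{center}
In addition, each slot $a$ receives three \emph{support} arcs of weight $(11-c_a)/3$. For an anchor they come from the other three anchors, and otherwise from the first three. There are no loops or parallel arcs. Let $\mathcal E$ be the set of arcs.

Take $R\ge2$ minimal with $|\mathcal E|\beta^R\le1/16$, and let
$$B\df3N^2+1,\qquad \sigma_a\df R(a+Ba^2+B^2a^3),\qquad P\df4\sigma_N.$$
An arc $e$ from $a$ to $b$ has a lag $k_e\equiv\sigma_b-\sigma_a\pmod P$. We take $k_e\in(0,P)$, except that the random arc has its lag in $(P,2P)$. We let $n$ be this last lag. Let $k'$ and $k''=P-k'$ be the lags from probe to relay and from relay to probe, and set
$$\gamma\df\beta^P,\qquad \kappa\df\gamma^2\lambda\rho,\qquad c_0\df\frac{\gamma^2(\rho-\lambda)}{1+\gamma}.$$
All weights $w_e$ lie in $[0,4]$ and all lags are at least $R$, so $\sum_e\beta^{k_e}w_e\le1/4$.

A time $t\ge0$ is an \emph{occurrence} of slot $a$ if $t-n\equiv\sigma_a-\sigma_1\pmod P$. All other times are \emph{idle}. The next lemma, proved in the appendix, limits interference between arcs.

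\begin{lemma}\label{lem-slots}
If $t$ is an occurrence of $b$ and $t-k_e$ is an occurrence of $a$, then $e$ is the arc from $a$ to $b$. If $t$ is idle, then $t-k_e$ is idle for all but at most two arcs $e$.
\end{lemma}

In this section let $z_t\df x_t-8t$. We specify the initial pipeline by setting $z_t=1$ at occurrences of anchors before time $n$, placing the initial register contents at the last occurrences of the registers before $n$, and setting $z_t=0$ at all other $t<n$. Time $n$ is an occurrence of the probe, so time 0 is idle by Lemma \ref{lem-slots}, consistently with $z_0=0$. The pipeline lies in $\{7,8,9\}^L$. Since $n-1$ is idle, $q_n=8+z_n$.

Let $w_{e,t}\df w_e$, except that $w_{e,t}\df2\xi_{t-n}$ for the random arc. Let $\Omega\le1/4$ be the sum $\sum_e\beta^{k_e}w_e$, with the random arc counted at its mean weight $2\lambda$. We now use the cost
$$\Phi_t\df(11-\Omega)z_t+\sum_{e\in\mathcal E}w_{e,t}(z_{t-k_e}-z_t)^+.$$

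\begin{lemma}\label{lem-machine}
Let $g\df\beta^n\kappa^{2J+1}$. Consider minimizing $\sum_{t\ge n}\beta^t\E[\Phi_t]$ over policies with $\sum_t\beta^t\E[q_t]<\infty$. The minimum is attained by a simple policy with all $z_t\in\{0,1\}$. If the word is in the language, every policy with $q_n\le8.5$ exceeds the minimum by at least $g/2$. Otherwise, the same holds for every policy with $q_n\ge8.5$.
\end{lemma}

\begin{proof}
We allow $z$ to be any real sequence with $z_t$ being $\F_{t-n}$-measurable and $\sum_t\beta^t\E|z_t|<\infty$. The minimizer we find is binary, and hence feasible.

\emph{Step 1: the pipeline runs the machine.} We modify $z_n,z_{n+1},\dots$ in turn. At probes and relays we project onto $[0,1]$. Everywhere else we substitute the \emph{intended value}. This is 0 at idle times, 1 at anchors, $\xi_{t-n}$ at the reader, and the Boolean value determined by the inputs at gates and registers.

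Suppose all times before $t$ have been treated. Moving $z_t$ a distance $\Delta$ changes the discounted cost of later periods by at most $\beta^t\Delta/4$. As a function of $z_t$, the cost $\Phi_t$ has slope $11-\Omega$ above 1. Below 0 its slope is at most $11-48$, because the arcs entering anchors alone weigh 48. On $[0,1]$ we use Lemma \ref{lem-slots}.
\begin{itemize}
\item If $t$ is idle, at most two of the $z_{t-k_e}$ are non-zero, so the slope is at least $3-\Omega$.
\item If $t$ is an occurrence of an anchor, reader, gate or register $a$, only arcs entering $a$ contribute, and their sources are binary. The slope is $c_a-\sum_e w_{e,t}z_{t-k_e}-\Omega$, where the sum is over non-support arcs entering $a$. Apart from $\Omega$, this is an odd integer, and it is negative exactly when the intended value is 1.
\end{itemize}
In every case the modification reduces $\Phi_t$ by at least $3\Delta/4$, so the total cost does not increase. By dominated convergence, we may make all the modifications. The registers then follow the machine, with i.i.d.\ bits $\chi_i$ of mean $\lambda$.

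\emph{Step 2: the remaining problem.} Let $u_i\df z_{n+iP}$ and $u_i'\df z_{n+iP+k'}$ be the probe and relay values, so that $u'_{-1}=0$. When $u_i$ is chosen, $\chi_1,\dots,\chi_i$ are known, and later bits are independent of the available information.

Let $t\ge n$ be an occurrence of the probe or relay. For every arc $e$ not leaving that slot, $t+k_e$ is idle. That arc therefore contributes $\beta^{t+k_e}w_{e,t+k_e}z_t$, and $w_{e,t+k_e}$ is independent of $z_t$. Together with the supports and the term $(11-\Omega)z_t$, this gives $z_t$ the expected linear coefficient $c_a-2\beta^{k'}$ at the probe, and $c_a-2\beta^{k''}$ at the relay. Up to a constant, the cost is thus $\beta^n\sum_{i\ge0}\gamma^i$ times the expectation of
$$2(u'_{i-1}-u_i)^+-(b_i+2)u_i+(3-\beta^{k'}-c_0)u_i+\beta^{k'}\big(2(u_i-u_i')^++(1-\beta^{k''})u_i'\big).$$
Using $2v^+=|v|+v$, this expression equals
$$|u_i-u'_{i-1}|+\beta^{k'}|u_i'-u_i|-(b_i+c_0)u_i+(u'_{i-1}-\gamma u_i').$$
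The last bracket telescopes to zero. Since $\beta^{k'}\ge\gamma$, the triangle inequality shows that $u_i'=u_i$ is optimal. With $u_{-1}=0$, it remains to minimize
\begin{equation}\label{probe}
\beta^n\sum_{i\ge0}\gamma^i\,\E\big[|u_i-u_{i-1}|-(b_i+c_0)u_i\big].
\end{equation}

\emph{Step 3: solving \eqref{probe}.} Let $\E_i$ denote expectation given $\chi_1,\dots,\chi_i$. By contraction there are unique bounded processes with
$$\Delta_i=b_i+c_0+\gamma\E_i[\Gamma_{i+1}],\qquad\Gamma_i=\clip(\Delta_i).$$
For $u,v\in[0,1]$ and real $\Delta$, we have $|u-v|-\Delta u\ge-\clip(\Delta)v-(\Delta-1)^+$. Equality holds at $u=1$ if $\Delta>1$, at $u=0$ if $\Delta<-1$, and at $u=v$ otherwise. Hence
$$|u_i-u_{i-1}|-(b_i+c_0)u_i\ \ge\ \gamma u_i\E_i[\Gamma_{i+1}]-u_{i-1}\Gamma_i-(\Delta_i-1)^+.$$
We sum over $i\ge1$ with weights $\gamma^i$ and telescope. For given $u_0$, the minimum of \eqref{probe} is then a constant plus $\beta^n(1-\Delta_0)u_0$. If $u_0$ is binary, this minimum is attained by binary $u_i$ depending only on the bits.

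\emph{Step 4: identifying $\Delta_0$.} As $|c_0|+\gamma\le1$, we have $\Gamma_i=\pm1$ whenever $b_i=\pm2$, and $\Gamma_i=\Delta_i$ whenever $b_i=0$. Suppose that $i$ is even, all pairs so far are unequal, and the walk is at node $s$. We claim that $\Gamma_i=\Gamma(s)$. This is clear at leaves. At other nodes, induction from the leaves gives
$$\Delta_i=b(s)+c_0(1+\gamma)+\gamma^2\Big(\lambda^2-\rho^2+\lambda\rho\big(\Gamma(s_0)+\Gamma(s_1)\big)\Big)=b(s)+\kappa\big(\Gamma(s_0)+\Gamma(s_1)\big),$$
where we used $\lambda^2-\rho^2=\lambda-\rho$. This proves the claim. At the root, Lemma \ref{lem-signal} shows that $\beta^n(1-\Delta_0)$ is $-g$ if the word is in the language, and $g$ otherwise. Since $u_0$ is the projection of $q_n-8$ onto $[0,1]$, the lemma follows.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of Theorems \ref{thm-disc} and \ref{thm-rob}]
A policy with finite discounted inventory cost has $Q\df\sum_{t\ge n}\beta^t\E[q_t]<\infty$. The discounted sum over $t\ge n$ of an affine term, or of $\E[z_t]$, is a constant plus a computable multiple of $Q$. For $\E[\hat y_t]$ the multiple is $(1-\beta\rho)^{-1}\ne0$. We apply \eqref{h1} and \eqref{h2} with $d=0$, once for each arc, and add a suitable linear function. This gives an admissible $f$ of polynomial size with
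$$\sum_{t\ge1}\beta^t\E[f(\hat y_t)]\ge\text{constant}+\sum_{t\ge n}\beta^t\E[\Phi_t],$$
with equality when all $z_t$ are binary.

Now apply Lemma \ref{lem-compare} with $\omega_t=(1-\beta)\beta^{t-1}$ and $\tau=(1-\beta)g/8$. Under these weights, the gap in Lemma \ref{lem-machine} is $(1-\beta)g/(2\beta)>2\tau$. Hence in the inventory instance, all optimal orders exceed 8.5 if the word is in the language, and all are below 8.5 otherwise.

For a language in PSPACE, $\log(1/\tau)$ is polynomially bounded, and Lemma \ref{lem-compare}(i) proves Theorem \ref{thm-disc}. For a language in EXPTIME, $\log\log(1/\tau)$ is polynomially bounded. In that case Lemma \ref{lem-compare}(ii) and Lemma \ref{lem-robust} prove Theorem \ref{thm-rob}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the time hierarchy theorem, some language in EXPTIME cannot be decided in time $O(2^m)$ on words of length $m$. Our reduction maps such words to instances of length $O(m^d)$ for some constant $d$. Take $\alpha=1/(2d)$.
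\end{proof}

\section{Conclusion}\label{sec-conc}
We showed that the stationary lost-sales problem is PSPACE-hard under both the average and the discounted criterion. With a convex holding cost, its distributionally robust version is EXPTIME-hard. The worst-case demand in that version is the same two-point distribution that yields a closed form under backlogging. Knowing the adversary's strategy explicitly thus need not make a robust dynamic program tractable.

Several questions remain. The most practical is whether the undiscounted problem has a fully polynomial-time approximation scheme when the lead time is part of the input. It is also open whether Theorem \ref{thm-disc} can be strengthened to EXPTIME-hardness, since our reduction to linear costs introduces errors that are only singly exponentially small. Our robust result concerns a constant conditional mean, which is a special case of the linear forecasts proposed in \cite{XG}. It does not cover martingale demand, for which zero demand is absorbing. Finally, one would like to know whether dual-sourcing and perishable inventory models admit similar lower bounds.

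\section{Technical Appendix}\label{sec-app}
\subsection{Proof of Lemma \ref{lem-robust}}
The two-point product measure belongs to $\mathbf{IND}$, so $V\le V_{\mathbf{IND}}\le V_{\mathbf{DYN}}$.

Conversely, let $\bar q$ be a policy with finite cost under two-point demand. Given any demand sequence $D$, draw $\bar D_t\in\{0,U\}$ independently with means $D_t$, and set $q_t\df\E[\bar q_t(\bar D)\mid D]$. This defines a policy which has the same first order and does not depend on the law of $D$. Under every law in $\mathbf{DYN}$, the $\bar D_t$ are i.i.d.\ with mean $\mu$.

By induction, $I_t$ is jointly convex in the orders and demands. Moreover, $(D_t-y_t)^+=D_t-q_t+I_t-I_{t-1}$, so
$$\sum_{t\le T}\beta^tC_t=\sum_{t\le T}\beta^t\big(H(I_t)+p(D_t-q_t)\big)+p(1-\beta)\sum_{t<T}\beta^tI_t+p\beta^TI_T$$
is jointly convex as well. Since $(q,D)=\E[(\bar q,\bar D)\mid D]$, Jensen's inequality and monotone convergence give $V_{\mathbf{DYN}}\le V$. \qed

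\subsection{Proof of Lemma \ref{lem-compare}}
We may assume $f(0)=0$, since a constant can be absorbed in $G_0$. Let $\Lambda\ge1$ bound the absolute slopes of $f$, and let $U$ exceed its breakpoints. We have $\E[C_t]=\E[G(y_t)]$, where $G(y)\df\E[H((y-D_1)^+)+p(D_1-y)^+]$. We will arrange that
\begin{equation}\label{G}
\epsilon\Lambda(y-U)^+\ \le\ G(y)-G_0-\epsilon f(y)\ \le\ K_0(y-U)^+,
\end{equation}
where $G_0\df G(0)$ and $K_0$ depends only on the fixed parameters.

In case (i), take $\epsilon\le\min(h,p)/(2\Lambda)$, and define the demand distribution on $\{0,\dots,U\}$ by
$$\pr(D_1\le y)=\rho+\frac{\epsilon f'(y+)}{h+p},\qquad 0\le y<U.$$
This is a distribution because $f$ is convex, and $\pr(D_1=U)\ge\lambda/2$. The right derivative of $G$ is $(h+p)\pr(D_1\le y)-p$. It equals $\epsilon f'(y+)$ below $U$ and $h$ from $U$ on, which gives \eqref{G}. Under the quantile coupling, $d_0\df\E|D_1-U\xi_1|\le\epsilon\Lambda U/(h+p)$.

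In case (ii), take $\epsilon=\lambda p/(2\Lambda)$ and $H(y)=(\lambda py+\epsilon f(y))/\rho$, which is convex and increasing. Then $d_0=0$ and
$$G(y)=\lambda pU+\epsilon f(y)+\lambda p(y-U)^++\lambda H((y-U)^+),$$
so \eqref{G} holds again.

Let $e_t\df|y_t-\hat y_t|$, so that $e_1=0$. From $(y_t-U\xi_t)^+=(1-\xi_t)y_t+\xi_t(y_t-U)^+$ we obtain
$$\E[e_{t+1}]\le d_0+\lambda\E[(y_t-U)^+]+\rho\E[e_t].$$
Let $Y\df\sum_t\omega_t\E[(y_t-U)^+]$. Since the weights are non-increasing, iterating this bound gives $\sum_t\omega_t\E[e_t]\le d_0/\lambda+Y$. Combining with \eqref{G},
\begin{equation}\label{err}
-\Lambda d_0/\lambda\ \le\ \mathrm{Err}\ \le\ \Lambda d_0/\lambda+(\Lambda+K_0/\epsilon)Y.
\end{equation}

Now consider a simple policy. Let $\vartheta\df\lambda/100$, and take $U\ge1/\vartheta$. Then $\E[e^{-\vartheta D_t}]\le1-\lambda/4$, and so
$$\E[e^{\vartheta y_{t+1}}]\le e^{12\vartheta}\big(1+(1-\lambda/4)\E[e^{\vartheta y_t}]\big).$$
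As $e^{12\vartheta}(1-\lambda/4)<1$, these expectations are bounded by a constant depending only on $\lambda$. Hence $Y=O(e^{-\vartheta U})$.

In case (i), set $\epsilon=2^{-j}$ and $U=\lceil2j/\vartheta\rceil$. Both bounds in \eqref{err} are then $O(\Lambda^2j2^{-j})$ in absolute value. So all requirements are met by some $j$ polynomial in the size of $f$ and $\log(1/\tau)$. In case (ii), it suffices that $U$ exceed the breakpoints, $1/\vartheta$, and a constant multiple of $\log(\Lambda/\tau)$. Such a $U$ has the required bit length, and only an upper bound on $\log(1/\tau)$ is needed to compute it. \qed

\subsection{Proof of Lemma \ref{lem-hinge}}
Let $A_t\df\min\{j\ge1:\xi_{t-j}=1\}$. On $\{A_t=j\}$ we have $\hat y_t=8j+v_{t,j}$. Every $v_{t,j}$ is $\F_{t-n}$-measurable, and
$$\pr(A_t=j\mid\F_{t-n})=\lambda\rho^{j-1}\quad(j<n),\qquad\pr(A_t=n\mid\F_{t-n})=\rho^L\xi_{t-n}.$$
Fix $k\le n$. On $\{A_t=k\}$, the quantity $(8k+d-\hat y_t)^+$ equals $(d-v_{t,k})^+$. On $\{A_t>k\}$ we bound it below by 0. On $\{A_t=j\}$ with $j<k$ we bound it below by $8(k-j)+d-v_{t,j}$, which contributes an affine term. Both bounds are exact when $|v_{t,j}|\le4$ for all $j$. This proves \eqref{h1} and \eqref{h2}.

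For \eqref{h3}, let $\mathcal A\df\{A_t\ge n+R\}$ and $s\df t-n-R+1$. We bound $(\hat y_t-8(n+R)+4)^+$ below by $\mathbf 1_{\mathcal A}(\hat y_t-8(n+R)+4)$, which is exact under the same condition. On $\mathcal A$,
$$\hat y_t=v_{t,k}+(8k+x_{t-k}-x_s+\hat y_s).$$
Since $k\ge R$, the bracket is $\F_{s-1}$-measurable. It is therefore independent of $\mathcal A=\{\xi_s=\dots=\xi_{t-1}=0\}$, and contributes an affine term. Finally, $\pr(\mathcal A\mid\F_{t-n})=\rho^L\eta_t$. \qed

\subsection{Proof of Lemma \ref{lem-game}}
We reduce from the PSPACE-complete problem of evaluating a quantified Boolean formula $Q_1X_1\cdots Q_mX_m\,\varphi$, in which negations apply only to variables. The game variables are, in order,
$$u_0,\ a_1,a_1',\ u_1,\ a_2,a_2',\ \dots,\ u_{m-1},\ a_m,a_m',$$
followed by the gates of an AND/OR circuit. The $a_i$ and $a_i'$ are the readers. The output gate, which we call $u_m$, computes
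$$\maj\big(a_1,a_1',\maj(a_2,a_2',\dots,\maj(a_m,a_m',\varphi^+)\dots)\big).$$
Here $\maj$ denotes majority, and $\varphi^+$ is $\varphi$ with $X_i$ replaced by $a_i$ and $\neg X_i$ by $a_i'$.

We assign each variable a binary \emph{target}. A reader's target is one minus its bit. A gate's target is its Boolean value on the targets of its inputs. For $1\le i\le m$, the target $u^*_{i-1}$ is 1 exactly when the conditional mean of $u_i^*$, given the first $i-1$ pairs of bits, exceeds
$$\vartheta_i\df\begin{cases}\rho^2+\lambda\rho/2&\text{if }Q_i=\exists,\\ \rho^2+3\lambda\rho/2&\text{if }Q_i=\forall.\end{cases}$$

We claim the following for each $i$. If one of the first $i$ pairs of readers has equal targets, then $u_i^*$ is the common value of the first such pair. Otherwise, $u_i^*$ is the truth value of $Q_{i+1}X_{i+1}\cdots Q_mX_m\varphi$, with $X_1,\dots,X_i$ set to the targets of $a_1,\dots,a_i$.

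The claim is clear for $i=m$. Suppose it holds for $i$. If one of the first $i-1$ pairs is equal, the conditional mean of $u_i^*$ is the corresponding value 0 or 1. Otherwise it is $\rho^2+\lambda\rho j$, where $j\in\{0,1,2\}$ counts the values of $X_i$ that make the remaining formula true. This proves the claim for $i-1$. It also shows that the conditional mean differs from $\vartheta_i$ by at least $\lambda\rho/2$. In particular, $u_0^*$ is the truth value of the formula.

Give each variable $z$ its \emph{own cost}:
\begin{itemize}
\item $(2\chi-1)z$ for a reader with bit $\chi$;
\item $|z-z'|+|z-z''|+z$ for an AND gate with inputs $z',z''$, and the same with $-z$ in place of $+z$ for an OR gate;
\item $(\lambda\rho)^{-1}\big(|z-u_i|+(2\vartheta_i-1)z\big)$ for $z=u_{i-1}$.
\end{itemize}
Suppose the other variables in this cost equal their targets. Then its conditional expectation, at the time $z$ is chosen, is affine in $z\in[0,1]$. It decreases towards the target of $z$ at rate at least 1.

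Rank the variables as follows: readers first, then gates in topological order, then $u_{m-1},\dots,u_0$. The own cost of a variable involves only itself and variables of earlier rank. It is $B$-Lipschitz in each of them, where $B\df3/(\lambda\rho)$. Multiply the own cost of a non-reader by $(1+B)^j$, where $j$ counts the variables of later rank. Multiply that of every reader by $(1+B)^N$, where $N$ is the number of variables. The sum is a cut game of polynomial size.

Starting from any strategy, reset the variables to their targets in rank order. Since $(1+B)^j>B\sum_{i<j}(1+B)^i$, no reset increases the expected cost. The targets are therefore optimal. They remain optimal if $u_0/2$ is added to the cost, because $u_0$ is ranked last and its rate is at least 1. The values of these two games differ by $u_0^*/2$. Computing each to within $1/10$ thus evaluates the formula. \qed

\subsection{Proof of Lemma \ref{lem-signal}}
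By \cite{CKS}, EXPTIME equals alternating polynomial space, and PSPACE equals alternating polynomial time. Take such a machine for the language. After adding a counter, we may assume that each configuration records the number $j$ of remaining steps, starting from $j=J$. The machine halts exactly when $j=0$, and otherwise has two successor configurations. Configurations have polynomial length, and $J$ is polynomially bounded in the PSPACE case.

We first create auxiliary nodes. Let $Y_0^\pm$ be leaves labeled $\pm2$. Let $Z$ have label 0 and children $Y_0^+,Y_0^-$. For $1\le i\le2J$, let $Y_i^\pm$ have label 0 and children $Y_{i-1}^\pm,Z$. By \eqref{rec}, $\Gamma(Z)=0$ and $\Gamma(Y_i^\pm)=\pm\kappa^i$.

Each configuration with $j$ remaining steps becomes a node, whose value will be $\kappa^{2j}$ if it accepts and $-\kappa^{2j}$ if it rejects. Halting configurations are leaves. Now consider a configuration with $j+1$ remaining steps, whose successors have values $v,v'\in\{-A,A\}$, where $A\df\kappa^{2j}$. We give it label 0 and two new children, the first of which has the two successors as its own children.
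\begin{itemize}
\item If the configuration is universal, the first child has label $-1$. The second has label 1 and children $Y^-_{2j},Z$. Their values are $-1+\kappa(v+v')^+$ and $1-\kappa A$. The sum is $\kappa A$ if both successors accept, and $-\kappa A$ otherwise.
\item If it is existential, the first child has label 1. The second has label $-1$ and children $Y^+_{2j},Z$. Their values are $1+\kappa\min(v+v',0)$ and $-1+\kappa A$. The sum is $\kappa A$ if some successor accepts, and $-\kappa A$ otherwise.
\end{itemize}
In both cases the configuration has value $\pm\kappa^2A$, with the correct sign. Finally, the root has label 1, and its children are the initial configuration and $Z$. Labels and children are computable in polynomial time, and hence by a circuit that can be constructed in polynomial time. \qed

\subsection{Proof of Lemma \ref{lem-slots}}
A sum $\sigma_a+\sigma_b+\sigma_c$ lies in $(0,P)$. After division by $R$, its expansion in base $B$ gives the first three power sums of $a,b,c$. These determine the multiset $\{a,b,c\}$. Thus sums of three positions are congruent modulo $P$ only if the multisets agree. By adding a common slot, the same holds for sums of two.

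Let $e$ go from $a_e$ to $b_e$. If $t$ is an occurrence of $b$ and $t-k_e$ is an occurrence of $a$, then $\sigma_b+\sigma_{a_e}\equiv\sigma_{b_e}+\sigma_a$. Since $a_e\ne b_e$, we get $a_e=a$ and $b_e=b$.

Now let $t$ be idle, and suppose $t-k_e$ is an occurrence of $a$. Then $t-n+\sigma_1\equiv\sigma_{b_e}+\sigma_a-\sigma_{a_e}$, and $a_e\notin\{b_e,a\}$ because $t$ is idle. If $(e',a')$ is another such pair, then $\{b_e,a,a_{e'}\}=\{b_{e'},a',a_e\}$ as multisets. This forces $a_{e'}=a_e$ and $b_{e'}\in\{b_e,a\}$, which leaves at most two arcs. \qed

\end{document}
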